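# Chiang's Lagrangians by exchanging tangent vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chiang's theorem that $\mathbb{RP}^3/D_3$ embeds as a Lagrangian submanifold of $\mathbb{CP}^3$. It uses no moment map and no formula for the symplectic form. It rests on the fact that an invariant 2-form vanishes on any two vectors exchanged by a symmetry. The same argument gives Chiang's second family, $\mathrm{SU}(n)/\mathbb Z_n\subset\mathbb{CP}^{n^2-1}$.

## 1. Introduction

Let $\omega$ denote the Fubini–Study form, and let $D_3\subset \mathrm{SO}(3)$ be the dihedral group of order 6. Chiang [C] proved the following.

**Theorem A.** *$\mathbb{CP}^3$ contains an embedded Lagrangian submanifold diffeomorphic to $\mathrm{SO}(3)/D_3=\mathbb{RP}^3/D_3$.*

**Theorem B.** *For every $n\ge2$, $\mathbb{CP}^{n^2-1}$ contains an embedded Lagrangian submanifold diffeomorphic to $\mathrm{SU}(n)/\mathbb Z_n$.*

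### Known proofs

The submanifold in Theorem A, now called the Chiang Lagrangian, is the $\mathrm{SU}(2)$-orbit of the binary cubic $p=[x^3+y^3]$. The standard proof has four steps:

1. Find the stabiliser of $p$.
2. Construct an equivariant moment map $\mu$.
3. Prove that orbits in $\mu^{-1}(0)$ are isotropic.
4. Check that $\mu(p)=0$.

Chiang does steps 1 and 4 by calculation. Evans and Lekili [EL] view $p$ as an equilateral triangle on the sphere, which makes step 1 immediate; see also Smith [Sm, §3]. Bedulli and Gori [BG1, §3.1] do step 4 using weights. They also observe that a large enough stabiliser forces $\mu(p)=0$, a principle familiar for spin states [BDGM]. The simplest earlier proof I know combines these shortcuts, and it still needs steps 2 and 3.

There are other routes. One can evaluate $\omega$ directly, using the tangent frame, invariant Hermitian metric and horizontal lifts computed in [BG2]. One can also invoke a general theorem, either on open Stein orbits [BG1] or on twistor lifts of superminimal surfaces [St].

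For Theorem B, Chiang again uses a moment map, and credits Audin with a construction by real forms. A short proof by substitution into the formula for $\omega$ is also known [BBZ, B].

### What is new

We keep the triangle picture for step 1 and remove steps 2–4. In their place we use one observation: *any top vertex of a regular triangular prism is exchanged with any bottom vertex by a half-turn of the prism.*

The proof never evaluates or differentiates $\omega$. It uses only that $\omega$ is invariant and antisymmetric. It therefore shows that **every** $\mathrm{SO}(3)$-invariant 2-form on $\mathbb{CP}^3$, closed or not, vanishes on the Chiang Lagrangian.

Theorem B follows in the same way, because any two lines in $\mathbb C^n$ are exchanged by a reflection. There the known direct calculation is about as short as our proof, and the gain is that one idea now proves both theorems.

Deducing the symmetry of an invariant pairing from an exchange of its arguments is classical: it is the idea behind Gelfand's trick and Selberg's weakly symmetric spaces. To my knowledge, its use to prove Chiang's theorems is new.

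## 2. The exchange identity

We use three textbook facts.

**(a)** Unitary maps of a Hermitian vector space $V$ preserve $\omega$ on $\mathbb P(V)$.

**(b)** The group $\mathrm{SU}(2)/\{\pm1\}\cong\mathbb{RP}^3$ acts on $\mathbb{CP}^1=S^2$ as the rotation group $\mathrm{SO}(3)$.

**(c)** Let a compact Lie group $G$ act smoothly on a manifold, and let $H$ be the stabiliser of a point $p$. Then the orbit $L=Gp$ is an embedded copy of $G/H$. Its tangent space $T_pL$ consists of the vectors $X\cdot p=\frac{d}{dt}\big|_{0}e^{tX}p$ with $X\in\mathfrak g$, and $h\in H$ sends $X\cdot p$ to $(hXh^{-1})\cdot p$.

Suppose that a map preserves $\omega$ and fixes $p$, and that its derivative at $p$ exchanges the vectors $u$ and $v$. Then

$$
\omega(u,v)=\omega(v,u)=-\omega(u,v),\qquad\text{so}\qquad \omega(u,v)=0. \tag{$*$}
$$

## 3. Proof of Theorem A

**The orbit.** Let $V=\mathrm{Sym}^3\mathbb C^2\subset(\mathbb C^2)^{\otimes3}$, a four-dimensional space on which $\mathrm{SU}(2)$ acts unitarily. A nonzero element of $V$ is a binary cubic, so it is a product of three linear factors, unique up to order and scale. Thus the points of $\mathbb P(V)=\mathbb{CP}^3$ are the unordered triples of points of $\mathbb{CP}^1=S^2$, with repetitions allowed. By (a) and (b), rotating triples is a smooth action of $\mathrm{SO}(3)$ on $\mathbb{CP}^3$ that preserves $\omega$.

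Let $p=\{t_1,t_2,t_3\}$ be an equilateral triangle on the equator, and let $L$ be its orbit. The half-turn about the axis through one vertex exchanges the other two. These half-turns generate a group $D_3$ that realises all six permutations of the vertices. A rotation fixing all three vertices is the identity, so $D_3$ is the whole stabiliser of $p$. By (c), $L$ is an embedded copy of $\mathrm{SO}(3)/D_3$. It has dimension 3, half that of $\mathbb{CP}^3$.

**The form vanishes.** Identify $T_pL\cong\mathfrak{so}(3)$ with the space $\mathbb R^3$ of angular velocities. By (c), $D_3$ acts on it by the usual rotations. Let $e$ be the north pole, and consider the prism with top and bottom vertices

$$
a_i=t_i+e,\qquad b_j=t_j-e\qquad(1\le i,j\le 3).
$$

The $a_i$ form a basis of $\mathbb R^3$, since they are three non-collinear points of a plane missing the origin. So do the $b_j$.

Given $i$ and $j$, take the half-turn about $t_i$ if $i=j$, and about the third vertex if $i\neq j$. It exchanges $t_i$ with $t_j$ and $e$ with $-e$, so it exchanges $a_i$ with $b_j$. By $(*)$,

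$$
\omega(a_i,b_j)=0\qquad\text{for all } i,j.
$$

By bilinearity $\omega$ vanishes on $T_pL$, and by invariance it vanishes on all of $L$. ∎

## 4. Proof of Theorem B

**The orbit.** Let $V$ be the space of complex $n\times n$ matrices, with Hermitian product $\operatorname{tr}(A^*B)$. Left and right multiplication by unitary matrices are unitary maps of $V$, so they preserve $\omega$ on $\mathbb P(V)=\mathbb{CP}^{n^2-1}$.

Let $L$ be the orbit of $p=[I]$ under left multiplication by $\mathrm U(n)$. The stabiliser consists of the unitary scalars. By (c), $L$ is an embedded copy of $\mathrm U(n)/\mathrm U(1)=\mathrm{SU}(n)/\mathbb Z_n$. It has dimension $n^2-1$, half that of $\mathbb{CP}^{n^2-1}$.

**The form vanishes.** For a line $\ell\subset\mathbb C^n$, let $P_\ell$ be the orthogonal projection onto $\ell$, and put $v_\ell=(iP_\ell)\cdot p$. By the spectral theorem, the matrices $iP_\ell$ span $\mathfrak u(n)$ over $\mathbb R$. Hence the vectors $v_\ell$ span $T_pL$. Conjugation by $h\in\mathrm U(n)$ preserves $\omega$, fixes $p$, and sends $v_\ell$ to $v_{h\ell}$.

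Any two distinct lines $\ell,m$ are exchanged by some $h\in \mathrm U(n)$. Indeed, choose unit vectors $x\in\ell$ and $y\in m$ with $\langle x,y\rangle$ real. Then $x+y\perp x-y$, so the reflection that negates $x-y$ and fixes its orthogonal complement exchanges $x$ and $y$.

By $(*)$, $\omega(v_\ell,v_m)=0$ for all $\ell,m$. So $\omega$ vanishes on $T_pL$, and by invariance on all of $L$. ∎

## 5. Complements

Both proofs are complete, and the submanifolds are the ones Chiang constructs. For Theorem A this is because the roots of $x^3+y^3$ form an equilateral triangle on the equator. For completeness we recover two further observations of [C] about that orbit $L$. Neither is part of the theorems or used above.

**Homology.** We have $L=S^3/\Gamma$, where $\Gamma=\langle r,s\mid r^3=s^2,\ srs^{-1}=r^{-1}\rangle$ is the preimage of $D_3$ in $\mathrm{SU}(2)$. Abelianising gives $H_1(L;\mathbb Z)=\mathbb Z_4$. By Poincaré duality, $H^k(L;\mathbb Z_2)=\mathbb Z_2$ for $0\le k\le3$.

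**$L$ is the whole zero level of the moment map.** In the orthonormal basis $x^3,\sqrt3x^2y,\sqrt3xy^2,y^3$, the zero level is the invariant set defined by

$$
3|u_0|^2+|u_1|^2=|u_2|^2+3|u_3|^2,\qquad \sqrt3\,\bar u_0u_1+2\,\bar u_1u_2+\sqrt3\,\bar u_2u_3=0 .
$$

It contains $[x^3+y^3]$. Rotate any solution so that $x$ is a factor, that is, $u_3=0$. If $u_1\ne0$, the second equation gives $3|u_0|^2=4|u_2|^2$, which contradicts the first. So $u_1=0$ and $|u_2|=\sqrt3\,|u_0|$. The diagonal subgroup of $\mathrm{SU}(2)$ is transitive on such points of $\mathbb{CP}^3$. Hence the zero level is a single orbit, namely $L$.
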